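# Instability of Analytic Approximation in the Uniform Norm

Claude

*Autonomous unpublished manuscript*

**Abstract.** The operator of best approximation by $H^\infty$ functions is known to be discontinuous in the uniform norm. We show that no relaxation of optimality gives a uniformly continuous substitute. Every method whose error is at most a fixed multiple of the least possible error maps some pair of trigonometric polynomials of degree $N$, at distance $O(1/\log N)$, to approximants whose distance is bounded below independently of $N$. We also prove that a uniformly continuous mapping of the unit ball of $C(X)$ into a proper uniform algebra $A$ cannot approximate the unit ball of $A$ better than the zero mapping does. This is a nonlinear strengthening of Kislyakov's theorem that proper uniform algebras are uncomplemented. It follows that the unit balls of the disc algebra, of $H^\infty$ and of a certain separable reflexive space are not absolute uniform retracts.

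## Introduction

The Nehari problem asks for a bounded analytic function in the unit disc $\mathbb D$ which is as close as possible, in the uniform norm, to a given function $\varphi$ on the unit circle $\mathbb T$. It is a basic step in $H^\infty$ control [F] and in robust identification [Par]. In such applications $\varphi$ is known only up to a small uniform error, and one needs to know what effect this error has on the solution. For the exact solution the answer is discouraging. Merino and Papadimitrakis showed that the operator of best approximation on $C(\mathbb T)$ is continuous only at analytic functions (see [Pa]). Peller [P1], for scalar functions, and Peller and Young [PY], for matrix functions, recovered continuity at many points by measuring perturbations in stronger norms.

There is another natural remedy, which is to keep the uniform norm and give up exact optimality. Let $L\ge1$. We call a mapping $R$ with values in $H^\infty$ an *$L$-best method* if
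$$\|\varphi-R\varphi\|\le L\operatorname{dist}(\varphi,H^\infty)$$
for every $\varphi$ in its domain. Continuous $L$-best methods exist for every $L>1$, by the selection theorems of Bartle–Graves and Michael (see [BL, Ch. 1]). Continuity alone, however, does not say how accurate the data must be. For that one needs a modulus of continuity valid for all data of norm at most 1. Is there any method which has such a modulus?

We prove that there is none, however large $L$ may be. Much more is true:

> *If $R$ is any uniformly continuous mapping of the unit ball of $L^\infty$ into $H^\infty$, then $\sup\|f-Rf\|\ge1$, the supremum being taken over the unit ball of $H^\infty$.*

The zero mapping attains this bound. The same statement holds with $H^\infty\subset L^\infty$ replaced by any proper uniform algebra $A\subset C(X)$.

The linear case is classical. Newman [N] and Rudin [R] showed that $H^1$, $H^\infty$ and the disc algebra are uncomplemented in $L^1$, $L^\infty$ and $C(\mathbb T)$ respectively. Kislyakov [Ki] solved a problem of Glicksberg [Gl] by proving that no proper uniform algebra is complemented in $C(X)$. Lindenstrauss's linearization theorem [L] extends such results to Lipschitz retractions, and to retractions which are uniformly continuous on the *whole space*. Kalton [K1] studied obstructions to uniformly continuous liftings of quotient maps. In our setting a lifting is a method whose error $\varphi-R\varphi$ depends only on the coset $\varphi+H^\infty$, and we make no such assumption.

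Uniform continuity on the ball is a much weaker condition, and it is compatible with the absence of a linear projection. For instance, by theorems of Maurey [Ma] and of Odell and Schlumprecht [OS], the ball of $H^1$ is uniformly homeomorphic to a Hilbert ball, and so it *is* a uniformly continuous retract of the ball of $L^1$. In fact few Banach spaces are known whose ball fails to be an absolute uniform retract. Kalton [K2] constructed a nonseparable one, and separable ones were constructed recently by Acuaviva and by Suárez de la Fuente (see [S]). In these examples the ball is not a uniform retract of the ball of the bidual, which cannot happen for a dual space. To our knowledge the examples below are the first classical ones, and the first dual or reflexive ones.

We write $B(E)$ for the closed unit ball of a normed space $E$, $C_A$ for the disc algebra and $\mathcal T_N$ for the space of trigonometric polynomials of degree at most $N$. The norm $\|\cdot\|$ of a function is the supremum norm. Continuous functions on $\mathbb T$ are extended harmonically to $\operatorname{clos}\mathbb D$. The modulus of continuity of a mapping $R$ is
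$$\omega_R(t)=\sup\{\|R\varphi-R\psi\|:\|\varphi-\psi\|\le t\}.$$
The Hankel operator $H_\varphi:H^2\to H^2_-$ is given by $H_\varphi f=\mathbb P_-(\varphi f)$. By Nehari's theorem $\operatorname{dist}(\varphi,H^\infty)=\|H_\varphi\|$, and for continuous $\varphi$ this number also equals $\operatorname{dist}(\varphi,C_A)$ [P2, Ch. 1].

In Section 1 we prove a quantitative instability theorem for polynomial data. In Section 2 we treat arbitrary uniform algebras. Section 3 contains applications to identification, to triangular operators and to the geometry of Banach spaces.

## 1. Instability of near-best approximation

The following theorem requires of the method only that it be moderately accurate on data which are nearly analytic. No continuity, measurability or invariance is assumed.

**Theorem 1.1.** *There is an absolute constant $N_0$ with the following property. Let $N\ge N_0$, let $0<\varepsilon\le\frac12$, and let $R:B(\mathcal T_N)\to H^\infty$ be any mapping such that*
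$$\|\varphi-R\varphi\|\le10^{-3}\quad\text{whenever}\quad\operatorname{dist}(\varphi,H^\infty)\le\varepsilon .$$
*Then there exist $\varphi,\psi\in B(\mathcal T_N)$, both within $\varepsilon$ of $H^\infty$, such that*
$$\|\varphi-\psi\|\le\frac{3\varepsilon}{\log N},\qquad\|R\varphi-R\psi\|\ge10^{-3}\varepsilon .$$

**Corollary 1.2.** *Let $R$ be an $L$-best method on the unit ball of $C(\mathbb T)$, or on the unit ball of the continuous matrix functions of any fixed size. Then $\omega_R(t)\ge10^{-6}/L$ for all $t>0$. In particular $R$ is not uniformly continuous.*

**Proof.** In the scalar case take $\varepsilon=10^{-3}/L$ and let $N\to\infty$. In the matrix case apply this to the method which sends $\varphi$ to the upper left entry of $R(\operatorname{diag}\{\varphi,0,\dots\})$. ∎

The proof of Theorem 1.1 uses a random polynomial with a large analytic part and a small antianalytic part, both spread over $n$ frequency scales. Given $\zeta\in\mathbb T$, we can move the two parts so that their values at $\zeta$ change by cancelling amounts of order $\varepsilon$, while their sum changes by only $O(\varepsilon/n)$ on the whole circle. The move has a controlled effect on the probability density. It follows that the error at $\zeta$ of a stable method is almost uncorrelated with the antianalytic part. On the other hand, the error of a method with analytic output must contain that part.

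The main difficulty is to keep the polynomial bounded and nearly analytic without destroying this cancellation. For this we use a matrix product of the kind that occurs in the Rudin–Shapiro construction and in Fournier's work [Fo].

We begin with some kernels. For $l\ge1$ put $M_l=8^l$ and
$$d_{l,m}=\max\Big\{0,\;1-\frac{|m-2M_l|}{M_l}\Big\},\qquad m\in\mathbb Z .$$
As $w$ ranges over the roots of unity of order $8M_l$ (that is, $w^{8M_l}=1$), define
$$e_{l,w}(z)=\frac1{8M_l}\sum_m d_{l,m}(\bar wz)^m,\qquad K_l(z)=\frac1{8M_l}\sum_m d_{l,m}^2z^m .$$
These are analytic polynomials with frequencies in $(M_l,3M_l)$.

**Lemma 1.3.** *We have $K_l(1)=\frac1{12}+\frac1{24M_l^2}$. For $z,\zeta\in\operatorname{clos}\mathbb D$,*
$$\sum_we_{l,w}(z)e_{l,w}(\zeta)=0,\qquad\sum_we_{l,w}(z)\overline{e_{l,w}(\zeta)}=K_l(z\bar\zeta).\tag{1.1}$$
*For $z\in\mathbb T$,*
$$\sum_w|e_{l,w}(z)|=1,\qquad\sum_{l\ge1}|\operatorname{Im}K_l(z)|\le\frac87 .\tag{1.2}$$

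**Proof.** Write $M=M_l$. The value of $K_l(1)$ comes from $\sum_md_{l,m}^2=(2M^2+1)/(3M)$. The sum $\sum_ww^k$ equals $8M$ if $k=0$ and vanishes if $0<|k|<8M$, and this gives (1.1). On $\mathbb T$ the function $8M|e_{l,w}(z)|$ is the Fejér kernel $\sum_{|k|<M}(1-|k|/M)(\bar wz)^k$, which gives the first relation in (1.2).

Let $z=e^{it}$, $0<|t|\le\pi$. Since $|\sin mt|\le3M|t|$ for the relevant $m$, and $K_l(1)\le\frac18$, we have $|\operatorname{Im}K_l(z)|\le\frac38M|t|$. The sequence $(d_{l,m}^2)_m$ has total variation 2, so that
$$|K_l(z)|\le\frac1{4M|1-z|}\le\frac{\pi}{8M|t|}.$$
Hence $|\operatorname{Im}K_l(z)|\le\frac12\min\{M_l|t|,(M_l|t|)^{-1}\}$. Summing two geometric series of ratio $\frac18$ we obtain the second relation, which is trivial for $t=0$. ∎

Let
$$\kappa_n(\zeta)=\frac1{4n}\sum_{l=1}^nK_l(|\zeta|^2),\qquad\zeta\in\operatorname{clos}\mathbb D .$$
Then $0\le\kappa_n(\zeta)\le|\zeta|^2/32$, and $\kappa_n$ is constant on $\mathbb T$ with $\kappa_n(1)\ge\frac1{48}$. Since $K_l(|\zeta|^2)\le|\zeta|^{2M_l}$, we also have
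$$\lim_{n\to\infty}\kappa_n(\zeta)=\begin{cases}1/48,&|\zeta|=1,\\0,&|\zeta|<1.\end{cases}\tag{1.3}$$

Now fix $n\ge1$ and $0<\varepsilon\le\frac12$. Let $x_{l,w}$ and $y_{l,w}$, $1\le l\le n$, be independent real random variables with density $2\cos^2\pi s$ on $[-\frac12,\frac12]$. We regard them as the coordinates of a point $p$ of a cube $\Omega\subset\mathbb R^d$. Their joint density $\rho$, extended by zero, is of class $C^1$ on $\mathbb R^d$. The logarithmic derivative of $2\cos^2\pi s$ is $-\tau(s)$, where $\tau(s)=2\pi\tan\pi s$. Each coordinate $s$ satisfies
$$\mathbb Es=\mathbb E\tau(s)=0,\qquad\mathbb E\,s\tau(s)=1,\qquad\mathbb E\tau(s)^2=4\pi^2 .\tag{1.4}$$

Define functions on $\mathbb T$ by
$$h_l=\sum_wx_{l,w}e_{l,w},\qquad g_l=\sum_wy_{l,w}e_{l,w},\qquad\xi_l=\frac{h_l+\varepsilon\bar g_l}{\sqrt n},\qquad U_l=\begin{pmatrix}1&\xi_l\\-\bar\xi_l&1\end{pmatrix}.$$
Let $(a_l\ \ b_l)$ be the first row of $U_1\cdots U_l$, with $(a_0\ \ b_0)=(1\ \ 0)$. Our random polynomial is
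$$\varphi_p=\tfrac14b_n .$$
We shall test it against the random analytic polynomials
$$G=\frac1{\sqrt n}\sum_{l,w}\tau(y_{l,w})e_{l,w},\qquad\tilde G=\frac1{\sqrt n}\sum_{l,w}\tau(x_{l,w})e_{l,w}.$$

**Lemma 1.4.** (a) *For every $p\in\Omega$ we have $\varphi_p\in\mathcal T_{4M_n}$, $\|\varphi_p\|\le\frac12$ and $\operatorname{dist}(\varphi_p,H^\infty)<\varepsilon$.*

(b) *For $\zeta\in\operatorname{clos}\mathbb D$,*
$$\mathbb E\,\varphi_p(\zeta)G(\zeta)=\varepsilon\kappa_n(\zeta),\qquad\mathbb E|G(\zeta)|^2=\mathbb E|\tilde G(\zeta)|^2\le5|\zeta|^2 .$$

(c) *Let $\zeta,\lambda\in\mathbb T$ and put $Z=G(\zeta)-\varepsilon\overline{\tilde G(\zeta)}$. There is a vector $v\in\mathbb R^d$, independent of $p$, such that the directional derivative $\partial_v$ satisfies*
$$\|\partial_v\varphi_p\|\le\frac{4\varepsilon}{7n},\qquad-\partial_v\rho=\operatorname{Re}(\lambda Z)\,\rho$$
*throughout the interior of $\Omega$.*

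**Proof.** (a) By (1.2), $\|h_l\|\le\frac12$ and $\|g_l\|\le\frac12$, so that $|\xi_l|^2\le1/n$. Since $U_l^*U_l=(1+|\xi_l|^2)I$, we have at every point of $\mathbb T$
$$1\le\|U_l\|,\qquad\prod_{l=1}^n\|U_l\|\le\sqrt e<2 .\tag{1.5}$$
Thus $\|a_l\|\le2$ and $\|\varphi_p\|\le\frac12$. The degrees of $a_l$ and $b_l$ are at most $3(M_1+\dots+M_l)<4M_l=M_{l+1}/2$.

From $b_l=b_{l-1}+a_{l-1}\xi_l$ we obtain
$$4\varphi_p=\frac1{\sqrt n}\sum_{l=1}^na_{l-1}h_l+\frac{\varepsilon}{\sqrt n}\sum_{l=1}^n\chi_l,\qquad\chi_l=a_{l-1}\bar g_l .$$
The degree of $a_{l-1}$ is less than $M_l/2$. Hence the first sum is analytic, and the frequencies of $\chi_l$ lie in $(-4M_l,-M_l/2)$. Also $\|\chi_l\|\le1$.

We estimate the Hankel operator of the second sum by a standard argument of Paley type. Let $\Delta_l$ and $S_l$ be the orthogonal projections of $L^2$ onto the frequencies $m$ with $M_l/4<|m|<4M_l$ and with $|m|\le M_l/4$ respectively. Let $f\in H^2$ and $g\in H^2_-$ be unit vectors. A frequency $j\ge0$ of $f$ and a frequency $k<0$ of $g$ contribute to $(\chi_lf,g)$ only if $M_l/2<j+|k|<4M_l$. Therefore
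$$|(\chi_lf,g)|=|(\chi_l\Delta_lf,g)+(\chi_lS_lf,\Delta_lg)|\le\|\Delta_lf\|_2+\|\Delta_lg\|_2 .$$
Each frequency belongs to at most two of the ranges defining the $\Delta_l$. By the Cauchy–Schwarz inequality, $\sum_l|(\chi_lf,g)|\le2\sqrt{2n}$. Hence $\|H_{\varphi_p}\|\le\varepsilon/\sqrt2$, and Nehari's theorem gives (a).

(b) The matrices $U_i$ are independent and have mean $I$, and only $U_l$ involves $y_{l,w}$. Hence
$$\mathbb E\,\tau(y_{l,w})U_1\cdots U_n=\mathbb E\,\tau(y_{l,w})U_l .$$
Taking the upper right entry and using (1.4) we find
$$\mathbb E\,\tau(y_{l,w})\varphi_p=\frac{\varepsilon}{4\sqrt n}\,\bar e_{l,w}.$$
This identity between trigonometric polynomials extends harmonically to the disc. Multiply it by $n^{-1/2}e_{l,w}(\zeta)$, sum over $l$ and $w$, and use (1.1) to get the first assertion. By (1.1) and (1.4), both second moments equal $16\pi^2\kappa_n(\zeta)$, which is at most $\pi^2|\zeta|^2/2$.

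(c) Let the $x_{l,w}$- and $y_{l,w}$-coordinates of $v$ be
$$-\frac{\varepsilon}{\sqrt n}\operatorname{Re}\big(\bar\lambda e_{l,w}(\zeta)\big)\qquad\text{and}\qquad\frac1{\sqrt n}\operatorname{Re}\big(\lambda e_{l,w}(\zeta)\big)$$
respectively. Then
$$-\partial_v\rho/\rho=\operatorname{Re}\big(\lambda G(\zeta)\big)-\varepsilon\operatorname{Re}\big(\bar\lambda\tilde G(\zeta)\big)=\operatorname{Re}(\lambda Z).$$
By (1.1),
$$\partial_vh_l(z)=-\frac{\varepsilon\lambda}{2\sqrt n}K_l(z\bar\zeta),\qquad\partial_vg_l(z)=\frac{\bar\lambda}{2\sqrt n}K_l(z\bar\zeta).$$
The real parts of $K_l$ therefore cancel in $\xi_l$, and
$$\partial_v\xi_l(z)=-\frac{i\lambda\varepsilon}{n}\operatorname{Im}K_l(z\bar\zeta).$$
Differentiate $U_1\cdots U_n$ by the product rule. Since $\|\partial_vU_l\|=|\partial_v\xi_l|$, relations (1.5) and (1.2) give
$$|\partial_v\varphi_p(z)|\le\frac12\sum_l|\partial_v\xi_l(z)|\le\frac{4\varepsilon}{7n}.\qquad∎$$

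We next integrate by parts against $\rho$, as in the proof of the van Trees inequality in statistics. We need a version for functions which may be discontinuous.

**Lemma 1.5.** *Let $v\in\mathbb R^d$, and let $u$ be a bounded Borel function on $\Omega$ such that $|u(p)-u(p')|\le\delta$ whenever $p,p'\in\Omega$ and $p-p'=sv$ with $|s|\le1$. Then*
$$\Big|\int_\Omega u\,\partial_v\rho\Big|\le\delta\Big(1+\int_\Omega|\partial_v\rho|\Big).$$

**Proof.** We may suppose that $v\ne0$. Consider a line $p+\mathbb Rv$ which meets $\Omega$ in the segment $\alpha\le s\le\beta$. Put $r(s)=\rho(p+sv)$. Put $q(s)=u(p+sv)$ on $[\alpha,\beta]$, and extend $q$ to $\mathbb R$ by its values at the endpoints. The function $q^*(s)=\int_s^{s+1}q$ is Lipschitz, with $|q^*-q|\le\delta$ and $|(q^*)'|\le\delta$ a.e. Since $r$ is of class $C^1$ and vanishes outside $[\alpha,\beta]$,
$$\Big|\int qr'\Big|\le\Big|\int(q^*)'r\Big|+\delta\int|r'|\le\delta\int(r+|r'|).$$
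Integrate over all such lines. ∎

We can now eliminate the randomness. The following lemma is all that is needed in the rest of the paper.

**Lemma 1.6.** *Let $n\ge1$ and $0<\varepsilon\le\frac12$. There are finitely many functions $\varphi_j\in B(\mathcal T_{4M_n})$, and analytic polynomials $G_j$ with $G_j(0)=0$, which have the following properties.*

(i) *For each $j$ there is $f_j\in B(C_A)$ with $\|\varphi_j-f_j\|\le\varepsilon$.*

(ii) *For $\zeta\in\operatorname{clos}\mathbb D$,*
$$\Big|\sum_j\varphi_j(\zeta)G_j(\zeta)-\varepsilon\kappa_n(\zeta)\Big|\le\frac\varepsilon n|\zeta| .$$

(iii) *Let $u_j$ be complex numbers such that $|u_j|\le\theta$ for all $j$, and $|u_i-u_j|\le\delta$ whenever $\|\varphi_i-\varphi_j\|\le\varepsilon/n$. Then*
$$\Big\|\sum_ju_jG_j\Big\|\le7\delta+3\varepsilon\theta .$$

**Proof.** Partition $\Omega$ into finitely many Borel sets $\Omega_j$, and choose $p_j\in\Omega_j$, so that $\|\varphi_p-\varphi_{p_j}\|\le\varepsilon/(5n)$ for $p\in\Omega_j$. Put
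$$\varphi_j=\varphi_{p_j},\qquad G_j=\mathbb E\,\mathbf 1_{\Omega_j}G .$$
By Lemma 1.4(a) there is $f_j\in C_A$ within $\varepsilon$ of $\varphi_j$, and $\|f_j\|\le\frac12+\varepsilon\le1$. This is (i). By Lemma 1.4(b) the left side of (ii) is at most $\frac{\varepsilon}{5n}\mathbb E|G(\zeta)|\le\frac\varepsilon n|\zeta|$.

To prove (iii), let $u=u_j$ on $\Omega_j$. Fix $\zeta,\lambda\in\mathbb T$ and take $v$ and $Z$ from Lemma 1.4(c). If $p\in\Omega_i$, $p'\in\Omega_j$ and $p-p'=sv$ with $|s|\le1$, then
$$\|\varphi_i-\varphi_j\|\le\Big(\frac47+\frac25\Big)\frac\varepsilon n<\frac\varepsilon n .$$
So Lemma 1.5 applies to $u$. As $G(\zeta)$ and $\tilde G(\zeta)$ are independent with mean zero, $\mathbb E|Z|^2\le5(1+\varepsilon^2)\le\frac{25}4$. Hence
$$|\mathbb E\,u\operatorname{Re}(\lambda Z)|\le\delta(1+\mathbb E|Z|)\le\tfrac72\delta .$$
Taking $\lambda=1$ and $\lambda=-i$ we get $|\mathbb E\,uZ|\le7\delta$. Finally
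$$\Big|\sum_ju_jG_j(\zeta)\Big|=|\mathbb E\,uG(\zeta)|\le|\mathbb E\,uZ|+\varepsilon\theta\,\mathbb E|\tilde G(\zeta)|\le7\delta+3\varepsilon\theta .\qquad∎$$

**Proof of Theorem 1.1.** Let $N_0=8^{801}$ and $n=\lfloor\log_8N\rfloor-1$. Then $4M_n\le N$, $n\ge800$ and $n\ge\frac13\log N$. Take $\varphi_j$ and $G_j$ from Lemma 1.6, and let
$$D=\max\{\|R\varphi_i-R\varphi_j\|:\|\varphi_i-\varphi_j\|\le\varepsilon/n\}.$$
For almost every $\zeta\in\mathbb T$ the numbers $u_j=\varphi_j(\zeta)-(R\varphi_j)(\zeta)$ satisfy the hypotheses of (iii) with $\theta=10^{-3}$ and $\delta=D+\varepsilon/n$. Combining (ii) and (iii) we have, a.e. on $\mathbb T$,
$$\Big|\sum_j(R\varphi_j)\,G_j-\varepsilon\kappa_n(1)\Big|\le7D+\frac{8\varepsilon}n+0.003\,\varepsilon .$$
The sum on the left belongs to $H^\infty$ and vanishes at the origin, so its mean over $\mathbb T$ is zero. Hence $\varepsilon/48\le7D+0.013\,\varepsilon$, and so $D\ge10^{-3}\varepsilon$. A pair which attains the maximum $D$ has the required properties. ∎

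**Remarks.** 1. The order $1/L$ in Corollary 1.2 is sharp. Let $\mathcal A\varphi$ be the best approximant to $\varphi$, and put
$$t(\varphi)=\min\big\{1,\max\{0,\,2-L\operatorname{dist}(\varphi,H^\infty)\}\big\}.$$
Then $R\varphi=t(\varphi)\mathcal A\varphi$ is an $(L+1)$-best method on the unit ball. It differs by at most $2/L$ from the Lipschitz mapping $\varphi\mapsto t(\varphi)\varphi$.

2. Theorem 1.1 says that some perturbation is amplified by a factor of order $\log N$. On $\mathcal T_N$ the Riesz projection $\mathbb P_+$ has norm $O(\log N)$ and is an $O(\log N)$-best method. It therefore satisfies the hypothesis of the theorem when $\varepsilon\log N$ is small enough, and in that range the order $\log N$ is sharp. We do not know whether it is sharp for fixed $\varepsilon$. We have made no attempt to optimize the numerical constants.

## 2. Retractions onto uniform algebras

Let $X$ be a compact Hausdorff space and let $A$ be a closed subalgebra of $C(X)$ containing the constants. We call $A$ *proper* if it is not closed under complex conjugation. When $A$ separates points, this means that $A\ne C(X)$. Since $L^\infty$ is a $C(X)$ space, the algebras $H^\infty$ and $H^\infty+C$ are included. So are the ball and polydisc algebras, and $H^\infty$ of any bounded domain in $\mathbb C^k$.

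**Theorem 2.1.** *Let $A$ be a proper subalgebra of $C(X)$, and let $R:B(C(X))\to A$ be uniformly continuous. Then*
$$\sup_{f\in B(A)}\|f-Rf\|\ge1 .$$
*In particular there is no uniformly continuous retraction of $B(C(X))$ onto $B(A)$.*

The strategy is to compose the functions of Lemma 1.6 with elements of $A$. A uniformly continuous retraction then forces certain non-analytic functions of these elements to lie close to $A$. We first reduce to the case of a retraction by a familiar iteration.

**Lemma 2.2.** *Let $R:B(C(X))\to A$ be uniformly continuous, and suppose that $\|f-Rf\|\le\theta$ on $B(A)$, where $0<\theta<1$. Then there is a uniformly continuous mapping $R':B(C(X))\to A$ which is the identity on $B(A)$.*

**Proof.** The mapping $R$ is bounded, being uniformly continuous on a bounded convex set. Let $\pi(g)=g/\max\{1,\|g\|\}$ and
$$T\varphi=\pi\big(\theta^{-1}(\varphi-R\varphi)\big).$$
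Then $T$ is a uniformly continuous mapping of $B(C(X))$ into itself. For $f\in B(A)$ we have $Tf\in B(A)$ and $f=Rf+\theta Tf$. The uniformly convergent series $R'=\sum_{k\ge0}\theta^kR\circ T^k$ therefore defines the required mapping. ∎

Put $\gamma_n(\zeta)=\kappa_n(\zeta)/\zeta$ for $\zeta\ne0$, and $\gamma_n(0)=0$. This function is continuous on $\operatorname{clos}\mathbb D$, and $|\gamma_n|\le\frac1{32}$.

**Lemma 2.3.** *If there is a uniformly continuous mapping $R:B(C(X))\to A$ which is the identity on $B(A)$, then*
$$\eta_n:=\sup_{f\in B(A)}\operatorname{dist}(\gamma_n\circ f,A)\to0\quad\text{as }n\to\infty .$$

**Proof.** Fix $n$ and $\varepsilon$, take $\varphi_j$, $f_j$ and $G_j$ from Lemma 1.6, and let $Q_j$ be the polynomial $G_j(z)/z$. Let $f\in B(A)$. Then $f_j\circ f\in B(A)$. By the maximum principle, $\varphi\mapsto\varphi\circ f$ is a contraction from $C(\mathbb T)$ to $C(X)$.

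Fix $x\in X$ and put
$$u_j=\varphi_j(f(x))-R(\varphi_j\circ f)(x).$$
Since $R$ fixes $f_j\circ f$, these numbers satisfy the hypotheses of (iii) with
$$\theta=\varepsilon+\omega_R(\varepsilon),\qquad\delta=\varepsilon/n+\omega_R(\varepsilon/n).$$
By the maximum principle again,
$$\Big|\sum_ju_jQ_j(f(x))\Big|\le\Big\|\sum_ju_jG_j\Big\|\le7\delta+3\varepsilon\theta .$$
By (ii), $|\sum_j\varphi_jQ_j-\varepsilon\gamma_n|\le\varepsilon/n$ on $\operatorname{clos}\mathbb D$. It follows that the function
$$q=\frac1\varepsilon\sum_jR(\varphi_j\circ f)\cdot(Q_j\circ f),$$
which belongs to $A$, satisfies
$$\|q-\gamma_n\circ f\|\le\frac8n+\frac{7\omega_R(\varepsilon/n)}\varepsilon+3\big(\varepsilon+\omega_R(\varepsilon)\big).$$
The right side does not depend on $f$, and $\gamma_n$ does not depend on $\varepsilon$. Thus $\limsup\eta_n\le3(\varepsilon+\omega_R(\varepsilon))$ for every $\varepsilon\in(0,\frac12]$. ∎

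The last step uses an extremal function for a functional on $A$, in the spirit of Kislyakov's proof of the linear theorem [Ki]. We write $A^\perp$ for the space of regular complex Borel measures on $X$ which annihilate $A$.

**Proof of Theorem 2.1.** Suppose that the supremum is less than 1. By Lemmas 2.2 and 2.3, $\eta_n\to0$.

Since $A$ is proper, there exist $g_0\in A$ and $\mu\in A^\perp$ with $\int\bar g_0\,d\mu\ne0$. The conjugate measure $\bar\mu$ therefore defines a nonzero functional on $A$. By the Hahn–Banach theorem there is a measure $\nu$ such that
$$\nu-\bar\mu\in A^\perp,\qquad\|\nu\|=\sup_{f\in B(A)}\Big|\int f\,d\nu\Big|>0 .$$
Let $\sigma=|\mu|+|\nu|$. Take a sequence in $B(A)$ whose integrals against $\nu$ tend to $\|\nu\|$. It has a weakly convergent subsequence in $L^2(\sigma)$. Passing to convex combinations and to a further subsequence, we obtain $f_k\in B(A)$ converging $\sigma$-a.e. to a function $F$ with
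$$|F|\le1,\qquad\int F\,d\nu=\|\nu\| .$$
In particular $|F|=1$ a.e. with respect to $|\nu|$. Let $V=\bar F$ on the set $\{|F|=1\}$ and $V=0$ elsewhere.

Let $\lambda\in A^\perp$ be absolutely continuous with respect to $\sigma$. Then $|\int\gamma_n\circ f_k\,d\lambda|\le\eta_n\|\lambda\|$. Let first $k\to\infty$ and then $n\to\infty$. By (1.3) and dominated convergence,
$$\int V\,d\lambda=0 .\tag{2.1}$$
The measure $F^2\lambda$ is the limit in norm of the measures $f_k^2\lambda$, so it also belongs to $A^\perp$. Since $F^2V=\bar V$, applying (2.1) to this measure gives
$$\int\bar V\,d\lambda=0 .\tag{2.2}$$
Now use (2.2) with $\lambda=\nu-\bar\mu$ and (2.1) with $\lambda=\mu$. We obtain
$$\|\nu\|=\int\bar V\,d\nu=\int\bar V\,d\bar\mu=\overline{\int V\,d\mu}=0,$$
which is a contradiction. ∎

## 3. Identification, triangular operators and absolute retracts

One might hope to escape Theorem 2.1 by using a sequence of methods which is required to converge only for each fixed analytic function. This is not possible. We say that mappings $R_k$ have a *common modulus of continuity* if $\sup_k\omega_{R_k}(t)\to0$ as $t\to0$.

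**Theorem 3.1.** *Let the mappings $R_k:B(C(\mathbb T))\to H^\infty$ have a common modulus of continuity, and let $\theta<1$. Then there is an analytic polynomial $f$ with $\|f\|\le1$ and $\limsup_k\|f-R_kf\|>\theta$.*

**Proof.** Suppose not. The sequence $R_k0$ is then bounded, and so the $R_k$ are uniformly bounded. Let $\sigma_m\varphi$ denote the Fejér means of $\varphi$. For $\varphi\in B(L^\infty)$ put
$$R\varphi=\lim_m\lim_kR_k(\sigma_m\varphi)\in H^\infty,$$
where both limits are weak\* limits along a fixed free ultrafilter. The norm is weak\* lower semicontinuous and the $\sigma_m$ are contractions, so $R$ is uniformly continuous. If $f\in B(H^\infty)$, then the $\sigma_mf$ are analytic polynomials of norm at most 1 which tend weak\* to $f$. Hence $\|f-Rf\|\le\theta$, contrary to Theorem 2.1. ∎

An *identification algorithm* consists of sample points $z_{k,1},\dots,z_{k,k}\in\mathbb T$ and mappings $T_k:\mathbb C^k\to H^\infty$, $k\ge1$. It is *convergent* if
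$$T_k\big(f(z_{k,1}),\dots,f(z_{k,k})\big)\to f$$
uniformly for each $f\in C_A$. Nonlinear algorithms which converge and tolerate small errors in the samples are well known, and Partington [Par] proved that no linear algorithm has both properties. Composing $T_k$ with the sampling map and applying Theorem 3.1, we obtain the following nonlinear statement.

**Corollary 3.2.** *The mappings $T_k$ of a convergent identification algorithm have no common modulus of continuity on the unit balls of the spaces $\ell^\infty_k$.* ∎

The time-varying analogue of the Nehari problem is approximation by triangular operators. It is unstable in the same sense.

**Corollary 3.3.** *Let $R$ be a uniformly continuous mapping from the unit ball of the bounded operators on $\ell^2(\mathbb Z)$ to the lower triangular operators. Then $\sup\|T-RT\|\ge1$, the supremum being taken over lower triangular contractions $T$.*

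**Proof.** Identify $L^\infty$ with the commutant of the bilateral shift $S$. Let $P(T)$ be the weak operator limit of $k^{-1}\sum_{i=1}^kS^{-i}TS^i$ along a free ultrafilter. Then $P$ is a contractive projection onto $L^\infty$, and it maps lower triangular operators into $H^\infty$. Apply Theorem 2.1 to the restriction of $P\circ R$ to $B(L^\infty)$. ∎

A complete metric space is an *absolute uniform retract* if it is the range of a uniformly continuous retraction from every metric space which contains it. The balls of $c_0$, of $L^\infty$, of $C(X)$ for compact metric $X$, and of all superreflexive spaces have this property; see [L] and [BL, Ch. 1]. Let $\mathcal P_N$ denote the space of analytic polynomials of degree at most $N$, with the supremum norm.

**Theorem 3.4.** (a) *If $A$ is a proper subalgebra of $C(X)$, then $B(A)$ is not uniformly homeomorphic to any absolute uniform retract. In particular, a separable uniform algebra on $X$ has a ball which is an absolute uniform retract if and only if it equals $C(X)$.*

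(b) *The ball of the separable reflexive space $E=\big(\bigoplus_N\mathcal P_N\big)_{\ell^2}$ is not an absolute uniform retract.*

**Proof.** (a) Let $u$ be a uniform homeomorphism of $B(A)$ onto an absolute uniform retract $M$. Embed $M$ isometrically in a real space $\ell^\infty(\Gamma)$, and let $r:\ell^\infty(\Gamma)\to M$ be a uniformly continuous retraction. Since $B(A)$ is convex, $\omega_u$ is subadditive. Hence McShane's formula
$$\tilde u_\gamma(\varphi)=\inf_{f\in B(A)}\big\{u_\gamma(f)+\omega_u(\|\varphi-f\|)\big\},\qquad\gamma\in\Gamma,$$
extends $u$ to a uniformly continuous mapping $\tilde u:B(C(X))\to\ell^\infty(\Gamma)$. Then $u^{-1}\circ r\circ\tilde u$ contradicts Theorem 2.1. If a uniform algebra on $X$ is separable then $X$ is metrizable, and the second assertion follows.

(b) Suppose that $R$ is a uniformly continuous retraction of the ball of $\big(\bigoplus_NC(\mathbb T)\big)_{\ell^2}$ onto $B(E)$. For $\varphi\in B(C(\mathbb T))$, let $R_N\varphi$ be the $N$th coordinate of $R(0,\dots,0,\varphi,0,\dots)$, where $\varphi$ stands in the $N$th place. The $R_N$ have a common modulus of continuity, and $R_N$ is the identity on $B(\mathcal P_N)$. This contradicts Theorem 3.1. ∎

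Thus the ball of the disc algebra is not uniformly homeomorphic to that of $C(\mathbb T)$, nor is the ball of $H^\infty$ to that of $L^\infty$. Part (b) shows that superreflexivity cannot be weakened to reflexivity in the result quoted before the theorem.

## References

[BL] Y. Benyamini and J. Lindenstrauss, "Geometric Nonlinear Functional Analysis", Vol. 1, Amer. Math. Soc., Providence, 2000.

[Fo] J. J. F. Fournier, An interpolation problem for coefficients of $H^\infty$ functions, *Proc. Amer. Math. Soc.* **42** (1974), 402–408.

[F] B. Francis, "A Course in $H_\infty$ Control Theory", Springer Verlag, Berlin, 1987.

[Gl] I. Glicksberg, Some uncomplemented function algebras, *Trans. Amer. Math. Soc.* **111** (1964), 121–137.

[K1] N. J. Kalton, Spaces of Lipschitz and Hölder functions and their applications, *Collect. Math.* **55** (2004), 171–217.

[K2] N. J. Kalton, Lipschitz and uniform embeddings into $\ell_\infty$, *Fund. Math.* **212** (2011), 53–69.

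[Ki] S. V. Kislyakov, Proper uniform algebras are uncomplemented, *Dokl. Akad. Nauk SSSR* **309** (1989), 795–798.

[L] J. Lindenstrauss, On nonlinear projections in Banach spaces, *Michigan Math. J.* **11** (1964), 263–287.

[Ma] B. Maurey, Isomorphismes entre espaces $H_1$, *Acta Math.* **145** (1980), 79–120.

[N] D. J. Newman, The nonexistence of projections from $L^1$ to $H^1$, *Proc. Amer. Math. Soc.* **12** (1961), 98–99.

[OS] E. Odell and Th. Schlumprecht, The distortion problem, *Acta Math.* **173** (1994), 259–281.

[Pa] M. Papadimitrakis, Continuity of the operator of best uniform approximation by bounded analytic functions, *Bull. London Math. Soc.* **25** (1993), 44–48.

[Par] J. R. Partington, Robust identification in $H^\infty$, *J. Math. Anal. Appl.* **166** (1992), 428–441.

[P1] V. V. Peller, Hankel operators and continuity properties of best approximation operators, *Leningrad Math. J.* **2** (1991), 139–160.

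[P2] V. V. Peller, "Hankel Operators and Their Applications", Springer Verlag, New York, 2003.

[PY] V. V. Peller and N. J. Young, Continuity properties of best analytic approximation, arXiv:math/9511214.

[R] W. Rudin, Projections on invariant subspaces, *Proc. Amer. Math. Soc.* **13** (1962), 429–432.

[S] J. Suárez de la Fuente, Separable $\mathcal L_\infty$-spaces with Kalton's property $Q$, arXiv:2611.12764.
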